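\documentclass[3p,times,twocolumn]{elsarticle}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\def\P{{\boldsymbol P}}
\def\k{{\boldsymbol k}}
\def\l{{\boldsymbol l}}
\def\p{{\boldsymbol p}}
\def\q{{\boldsymbol q}}
\def\r{{\boldsymbol r}}
\def\b{{\boldsymbol b}}

\newcommand{\ud}{\, \mathrm{d}}
\newcommand{\nc}{{N_\mathrm{c}}}
\newcommand{\da}{d_\mathrm{A}}
\newcommand{\as}{\alpha_{\mathrm{s}}}
\newcommand{\Jpsi}{{J/\psi}}
\newcommand{\zb}{{\bar z}}
\newcommand{\opt}{\mathrm{opt}}

\begin{document}

\begin{frontmatter}

\title{Nuclear modification of forward $J/\psi$ production from oxygen to lead\\ beyond the optical approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the nuclear suppression of forward $J/\psi$ production in the Color Glass Condensate framework, averaging over the positions of the nucleons exactly and after the small $x$ evolution. This removes the optical approximation and the prescription for the nuclear edge used so far for this observable. We show that the $P_\perp$-integrated nuclear modification factors of all nuclei are averages of explicit geometrical functions over one common measure, and we prove a bound on the negative part of this measure. At equal target momentum fraction this gives $R_\text{pO}=0.541+0.477\,R_\text{pPb}\pm0.03$. The error covers all non-negative evolution kernels, initial conditions and evolution lengths for which the proton dipole correlator is positive in momentum space, and all charm masses above 1.2~GeV. For the measured lead suppression we find $R_\text{pO}\simeq0.87$, where the optical approach gives $0.97$. We also show that the optical approach overestimates $R_\text{pPb}$ and give a formula to correct it.
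\end{abstract}

\end{frontmatter}

\section{Introduction}

Forward $\Jpsi$ mesons at the LHC are produced from target gluons with $x\sim10^{-5}$, at a scale which is perturbative but not far above the saturation scale. Their suppression in proton-nucleus collisions is therefore a test of gluon saturation. This test can now be made with two very different nuclei, since the proton-lead data~\cite{ALICE:2018} have been joined by a first measurement in proton-oxygen collisions~\cite{Cerri:2026}. For it to be conclusive one needs a prediction for the dependence on the nucleus which is not tied to a particular fit. In collinear factorization, the predictions for light ions carry large uncertainties from the nuclear parton distributions~\cite{Jonas:2026}.

In this work we derive such a prediction in the Color Glass Condensate (CGC) framework. We use the hybrid formalism at leading order and large $\nc$, in which a collinear gluon from the proton turns into a $c\bar c$ pair while crossing the target, together with the color evaporation model (CEM). The target enters through a dipole correlator which obeys the Balitsky-Kovchegov (BK) equation. We will not need to solve this equation: it is enough to know how its solution depends on the number of nucleons in the path of the probe.

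The first calculation in this setup~\cite{Fujii:2013gxa} gave too much suppression. Duclou\'e, Lappi and M\"antysaari~\cite{Ducloue:2015proc,Ducloue:2015gfa} came much closer to the lead data by using the optical Glauber model of Ref.~\cite{Lappi:2013zma}. The same geometry is used in the later studies of the centrality dependence~\cite{Ducloue:2016pqr} and of hadronization in non-relativistic QCD~\cite{Gimeno:2024}. It replaces the number of overlapping nucleons by its mean before the evolution, and sets $R_\text{pA}=1$ by hand where this mean is below one. The mean is at most 3.6 in lead and 1.3 in oxygen, so neither step is controlled. Here we avoid both, and we determine the error that they cause.

Several of our ingredients are known. Discrete nucleons have been treated in Refs.~\cite{Kowalski:2003hm,Levin:2003nc}, the second of which found that they increase shadowing. They are sampled numerically in Monte Carlo calculations of multiplicity dependent $\Jpsi$ production~\cite{Salazar:2021mpv} and of other observables~\cite{Albacete:2012xq,Mantysaari:2026,Faraday:2026}; our geometry is of the type used in Ref.~\cite{Albacete:2012xq}. The probabilistic reading of the BK equation comes from the dipole model~\cite{Mueller:1993rr,Kovchegov:1999yj}. Writing shadowing as an average over a fluctuating cross section is the idea of Good and Walker~\cite{Good:1960ba}, which underlies Refs.~\cite{Kopeliovich:1995yr,Frankfurt:2011cs}. What we add is such a representation for the BK-evolved $\Jpsi$ cross section, where the weight is not a probability distribution, a bound on its negative part, and the resulting relations with guaranteed errors.

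\section{Formalism}
\label{sec:formulae}

We start from the cross section of Refs.~\cite{Fujii:2013gxa,Ducloue:2015gfa} for a pair with transverse momenta $\p$, $\q$ and rapidities $y_p$, $y_q$,
\begin{multline}
\frac{\ud\sigma_{c\bar c}}{\ud^2\p\ud^2\q\ud y_p\ud y_q}
=\frac{\as\nc^2}{32\pi^2\da}\,x_1G_p(x_1,Q^2)\\
\times\int\!\ud^2\b\int\!\frac{\ud^2\k_1}{(2\pi)^4}\,\Xi_\text{coll}\;S(\k_1)\,S(\k_2)\;,
\label{eq:pair}
\end{multline}
where $\da=\nc^2-1$, $\k_1+\k_2=\P_\perp=\p+\q$, and $S(\k)$ is the Fourier transform of the dipole correlator $S(r)$ at the impact parameter $\b$. We use units in which $m_c=1$. Let $z$ and $\zb=1-z$ be the light cone momentum fractions of the two quarks, and define
\begin{equation}
\k=z\q-\zb\p\,,\quad \l=z\k_1-\zb\k_2\,,\quad a=z^2+\zb^2 .
\end{equation}
Then $\q-\k_1=\k-\l$ and the invariant mass is $M^2=(1+k^2)/(z\zb)$. With these substitutions the three terms of $\Xi_\text{coll}$, Eq.~(5) of Ref.~\cite{Ducloue:2015gfa}, are the three terms of a square:
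\begin{equation}
\Xi_\text{coll}=8z\zb\,\big|u(\k)-u(\k-\l)\big|^2,\quad
u(\k)=\frac{(1,\sqrt a\,\k)}{1+k^2}\,.
\label{eq:square}
\end{equation}

In the CEM a fraction $F_\Jpsi$ of the pairs with $M<2m_D$ become $\Jpsi$ mesons, with $m_D=1.864$~GeV. This condition reads $k^2<\kappa^2\equiv4z\zb\,m_D^2/m_c^2-1$. For any $m_c\ge1.2$~GeV we have
\begin{equation}
\kappa<1.19\,,\quad a\ge\tfrac12\,,\quad 1-a\ge0.207\,(1+\kappa^2)\,.
\label{eq:range}
\end{equation}

We consider the cross section integrated over $\P_\perp$ at a given $\Jpsi$ rapidity $Y$. We evaluate $x_{1,2}=M_\perp e^{\pm Y}/\sqrt s$ and $Q$ at a fixed typical transverse mass $M_\perp$. In Refs.~\cite{Fujii:2013gxa,Ducloue:2015gfa} they vary with $P_\perp$ and $M$; the two choices agree at leading logarithmic accuracy. Using $\ud^2\p\ud^2\q\ud y_p\ud y_q=\ud^2\P_\perp\ud^2\k\ud Y\ud z/(z\zb)$ we get
\begin{gather}
\frac{\ud\sigma_\Jpsi}{\ud Y}=F_\Jpsi\frac{\as\nc^2}{4\pi\da}\,x_1G_p\int\!\ud^2\b\;f\;,\\
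f=\int\!\ud z\,\langle h(l)\rangle_z\;,
\label{eq:f}\\
h(l)=\int_{k<\kappa}\frac{\ud^2\k}{\pi}\,\big|u(\k)-u(\k-\l)\big|^2 .
\label{eq:h}
\end{gather}
Here $z$ runs over the interval where $\kappa^2>0$, and $\langle\cdots\rangle_z$ is the integral over $\k_1$ and $\k_2$ with the weight $S(\k_1)S(\k_2)/(2\pi)^4$. In particular $\langle1\rangle_z=1$ and $\langle J_0(lr)\rangle_z=S(zr)S(\zb r)$.

We now go to coordinate space. The Fourier transform of $u$ is $(K_0,i\sqrt a\,\hat\r K_1)/2\pi$ and that of $|u|^2$ is $[aK_0+(1-a)rK_1/2]/2\pi$, where $K_n\equiv K_n(r)$. Expanding the square in Eq.~(\ref{eq:h}) and fixing the $l$-independent term from $h(0)=0$ gives
\begin{equation}
h(l)=\int_0^\infty\! r\ud r\;W(r)\,[1-J_0(lr)]\;,
\label{eq:hW}
\end{equation}
with
\begin{multline}
W(r)=\int_0^{\kappa^2}\!\!\ud k^2\,\bigg\{2\,\frac{K_0J_0(kr)+akK_1J_1(kr)}{1+k^2}\\
-J_0(kr)\Big[aK_0+\frac{1-a}{2}\,rK_1\Big]\bigg\}\;.
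\label{eq:W}
\end{multline}
Both $h$ and $W$ also depend on $z$. It follows that
\begin{equation}
f=\int\!\ud z\int_0^\infty\! r\ud r\;W(r)\,\big[1-S(zr)S(\zb r)\big]\;.
\label{eq:fr}
\end{equation}
The bracket is the scattering amplitude of a $gc\bar c$ system, familiar from open charm production~\cite{Nikolaev:1994de}.

Because of the cut on the invariant mass, $W$ oscillates at large $r$ and cannot be read as a probability. Its negative part $W_-=\max(-W,0)$ is however small. We prove in the Appendix that, in the whole range (\ref{eq:range}) and for every $l$,
\begin{equation}
\int_0^\infty\! r\ud r\;W_-(r)\,[1-J_0(lr)]\le\tfrac14\,h(l)\;.
\label{eq:quarter}
\end{equation}

\section{Dipole correlator}
\label{sec:dipole}

As in Refs.~\cite{Lappi:2013zma,Ducloue:2015gfa}, the evolution in $\eta=\ln(x_0/x_2)$ is done separately at each impact parameter with the BK equation~\cite{Kovchegov:1999yj,Balitsky:1995ub},
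\begin{equation}
\partial_\eta S(r)=\int\!\ud^2\r_1\;\mathcal K\,\big[S(r_1)S(r_2)-S(r)\big]\;,
\label{eq:bk}
\end{equation}
where $\r_1+\r_2=\r$. We only require $\mathcal K\ge0$. This holds at fixed coupling, and also for the running coupling kernel of Ref.~\cite{Balitsky:2006wa}, which can be written as
\begin{equation}
\mathcal K=\frac{\nc\as(r)}{2\pi^2}\left|\sqrt{\frac{\as(r_1)}{\as(r_2)}}\,\frac{\r_1}{r_1^2}+\sqrt{\frac{\as(r_2)}{\as(r_1)}}\,\frac{\r_2}{r_2^2}\right|^2 .
\end{equation}
Let $S_0(r)\in[0,1]$ be the initial condition for a proton. We denote by $S_\lambda$ the solution which starts from $S_0^{\,\lambda}$, and by $f_\lambda$ the corresponding value of Eq.~(\ref{eq:fr}). The proton is $\lambda=1$. We assume that its correlator is non-negative in momentum space, $S_1(\k)\ge0$, as reported for the MV$^e$ fit in Ref.~\cite{Ducloue:2015proc}. Nothing else about the fit will be used, apart from the proton area $\sigma_0/2=16.36$~mb.

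We first determine the dependence on $\lambda$. Let $\mathcal C$ be the set of functions of $\lambda>0$ of the form $\int_0^1\ud P(\xi)\,(1-\xi)^\lambda$, with $P$ a probability measure. This set is closed under averaging. It is closed under multiplication, since one can multiply independent variables $1-\xi$. It is also closed under pointwise limits, since the probability measures on $[0,1]$ form a weakly compact set and $(1-\xi)^\lambda$ is continuous.

The solution of Eq.~(\ref{eq:bk}) is understood, as usual, as the limit of the solutions with a cutoff on the $\r_1$ integral. We take a cutoff independent of $\lambda$ such that $\omega(r)=\int\!\ud^2\r_1\,\mathcal K\le\omega_\text{max}<\infty$. The equation then becomes
\begin{multline}
S_\lambda(r,\eta)=e^{-\omega\eta}S_0(r)^\lambda+\int_0^\eta\!\ud\eta'\,e^{-\omega(\eta-\eta')}\\
\times\int\!\ud^2\r_1\;\mathcal K\,S_\lambda(r_1,\eta')\,S_\lambda(r_2,\eta')\;.
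\end{multline}
The weights on the right hand side are non-negative and add up to one. If we iterate this equation starting from $S_0^{\,\lambda}$, every iterate is therefore in $\mathcal C$. The iterates $j$ and $j+1$ differ by at most $(2\omega_\text{max}\eta)^j/j!$, so they converge to the solution. The solution is thus in $\mathcal C$, and remains so when the cutoff is removed. The same is true of a product of two solutions, so there are probability measures $P_{z,r}$, independent of $\lambda$, with
\begin{equation}
S_\lambda(zr)\,S_\lambda(\zb r)=\int_0^1\!\ud P_{z,r}(\xi)\,(1-\xi)^\lambda\;.
\end{equation}

Inserting this in Eq.~(\ref{eq:fr}) we find
\begin{gather}
\frac{f_\lambda}{f_1}=\int_0^1\!\ud\mu(\xi)\,\frac{1-(1-\xi)^\lambda}{\xi}\;,
\label{eq:flambda}\\
\ud\mu(\xi)=\frac{\xi}{f_1}\int\!\ud z\int\! r\ud r\;W(r)\ud P_{z,r}(\xi)\;.
\end{gather}
Setting $\lambda=1$ shows that $\mu$ has total weight one. To bound its negative part $\mu_-$ we use $\int\xi\ud P_{z,r}=\langle1-J_0(lr)\rangle_z$, where the average is taken in the proton. Since $S_1(\k)\ge0$, the inequality (\ref{eq:quarter}) can be averaged over $l$:
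\begin{multline}
\int\!\ud\mu_-\le\frac1{f_1}\int\!\ud z\,\Big\langle\int\! r\ud r\,W_-\,[1-J_0(lr)]\Big\rangle_z\\
\le\frac1{4f_1}\int\!\ud z\,\langle h(l)\rangle_z=\frac14\;.
\label{eq:muminus}
\end{multline}

We now build the nucleus from $A$ independent nucleons. Each is a uniform disk of area $\sigma_0/2$, which is the profile implied by the replacement $\int\!\ud^2\b\to\sigma_0/2$ made for the proton in Ref.~\cite{Ducloue:2015proc}. A given nucleon covers the point $\b$ with probability $T_A(\b)\,\sigma_0/2$, where the thickness function $T_A$ is normalized to one. The number $n$ of nucleons at $\b$ is then binomial, with mean
\begin{equation}
\tau(\b)=A\,T_A(\b)\,\sigma_0/2\;.
\end{equation}
In each configuration the initial condition is $S_0^{\,n}$. The positions are frozen during the collision, so the quantity to be averaged is the cross section $f_n$, with $f_0=0$. The average of $(1-\xi)^n$ is $(1-\xi\tau/A)^A$, and Eq.~(\ref{eq:flambda}) gives for $R_\text{pA}=\sigma_\text{pA}/(A\sigma_\text{pp})$
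\begin{gather}
R_\text{pA}=\int_0^1\!\ud\mu(\xi)\;G_A(\xi)\;,
\label{eq:main}\\
G_A(\xi)=\frac{2}{A\sigma_0\,\xi}\int\!\ud^2\b\left[1-\Big(1-\frac{\xi\tau}{A}\Big)^{A}\right].
\label{eq:G}
\end{gather}
The measure $\mu$ contains all the dynamics. It depends on $x_2$ but not on the nucleus, while $G_A$ is purely geometrical. The dilute edge needs no special treatment.

The optical approach uses instead $f_\tau$ where $\tau\ge1$ and $\tau f_1$ where $\tau<1$. Its result $R_\text{pA}^\opt$ is given by Eq.~(\ref{eq:main}) with the \emph{same} measure and with $G_A$ replaced by
\begin{multline}
G_A^\opt(\xi)=\frac{2}{A\sigma_0}\bigg[\int_{\tau\ge1}\!\!\ud^2\b\;\frac{1-(1-\xi)^\tau}{\xi}\\
+\int_{\tau<1}\!\!\ud^2\b\;\tau\bigg]\;.
\label{eq:Gopt}
\end{multline}
Bernoulli's inequality gives $(1-\xi\tau/A)^A\ge(1-\xi)^\tau$ and $(1-\xi\tau/A)^A\ge1-\xi\tau$, so that $G_A\le G_A^\opt$.

\section{Results}
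\label{sec:results}

By Eq.~(\ref{eq:muminus}) the total variation of $\mu$ is at most $3/2$. Any function with $g_-\le g(\xi)\le g_+$ on $[0,1]$ therefore obeys
\begin{equation}
\left|\int\!\ud\mu\;g-\frac{g_++g_-}{2}\right|\le\frac34\,(g_+-g_-)\;.
\label{eq:band}
\end{equation}
Whenever a linear combination of geometrical functions is nearly constant, this fixes the same combination of nuclear modification factors, whatever $\mu$ is.

For lead we use the Woods-Saxon density of Ref.~\cite{Ducloue:2015proc}, with radius 6.491~fm and diffuseness 0.54~fm. For oxygen we use the harmonic oscillator density $\propto(1+\alpha r^2/r_0^2)\,e^{-r^2/r_0^2}$ with $r_0=1.833$~fm and $\alpha=1.544$~\cite{DeVries:1987}, which gives
\begin{equation}
\tau_\text{O}=(1.325+1.155\,w)\,e^{-w}\,,\qquad w=b^2/r_0^2\;.
\end{equation}
Both profiles are listed in Table~\ref{tab:tau} and the geometrical functions in Table~\ref{tab:G}.

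The integrals are simple enough to be done by hand. With $b$ in fm we use the trapezoidal rule with its end point correction, $\int b\ud b\,F\simeq F(0)/12+\sum_{b\ge1}bF(b)$, which reproduces the normalization of both profiles to 0.1\%. The kink of the integrand at $\tau=1$ limits the accuracy of $G_\text{Pb}^\opt$ to about 0.003. For $G_\text{O}^\opt$ we integrate $1-G_\text{O}^\opt$, which only receives a contribution from $w<0.822$, with the three point Simpson rule.

\begin{table}[tb]
\centering
\begin{tabular}{ccc|ccc}
\hline
$b$ [fm] & Pb & O & $b$ [fm] & Pb & O\\
\hline
0 & 3.610 & 1.325 & 6 & 1.298 & 0.000\\
1 & 3.565 & 1.239 & 7 & 0.430 & \\
2 & 3.429 & 0.821 & 8 & 0.087 & \\
3 & 3.185 & 0.303 & 9 & 0.015 & \\
4 & 2.802 & 0.058 & 10 & 0.002 & \\
5 & 2.201 & 0.006 & & & \\
\hline
\end{tabular}
\caption{Mean number $\tau(b)$ of overlapping nucleons for $\sigma_0/2=16.36$~mb.}
\label{tab:tau}
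\end{table}

\begin{table}[tb]
\centering\small
\begin{tabular}{c|cccccc}
\hline
$\xi$ & 0 & 0.2 & 0.4 & 0.6 & 0.8 & 1\\
\hline
$G_\text{Pb}$ & 1 & 0.792 & 0.646 & 0.540 & 0.461 & 0.401\\
$G_\text{O}$ & 1 & 0.929 & 0.866 & 0.810 & 0.760 & 0.714\\
$G_\text{Pb}^\opt$ & 1 & 0.856 & 0.732 & 0.625 & 0.536 & 0.461\\
$G_\text{O}^\opt$ & 1 & 0.992 & 0.983 & 0.973 & 0.960 & 0.939\\
\hline
$g_1$ & 0 & 0.028 & 0.035 & 0.030 & 0.017 & 0.000\\
$g_2$ & 0 & 0.008 & 0.013 & 0.014 & 0.011 & $-0.001$\\
$g_3$ & 0 & 0.048 & 0.056 & 0.044 & 0.024 & 0.000\\
\hline
\end{tabular}
\caption{The functions (\ref{eq:G}) and (\ref{eq:Gopt}), and the combinations (\ref{eq:gs}).}
\label{tab:G}
\end{table}

We form the three combinations
\begin{align}
g_1&=G_\text{O}-0.477\,G_\text{Pb}-0.523\;,\nonumber\\
g_2&=G_\text{O}^\opt-0.11\,G_\text{Pb}^\opt-0.89\;,\label{eq:gs}\\
g_3&=1.11\,G_\text{Pb}^\opt-G_\text{Pb}-0.11\;.\nonumber
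\end{align}
Allowing for the quadrature error and for the curvature between the tabulated points, they lie in the intervals $[-0.001,0.037]$, $[-0.002,0.015]$ and $[-0.001,0.061]$ respectively.

Applying Eq.~(\ref{eq:band}) to $g_1$ gives our main result. At equal $x_2$,
\begin{equation}
R_\text{pO}=0.541+0.477\,R_\text{pPb}\pm0.03\;.
\label{eq:OPb}
\end{equation}
Here $\pm0.03$ is a bound, and not the spread of a sample of parameters. It holds for every kernel, initial condition and rapidity allowed in Sec.~\ref{sec:dipole} and for every $m_c\ge1.2$~GeV, while $F_\Jpsi$ and the projectile gluon distribution cancel. Since $G_A$ depends only on the product $\xi\sigma_0$, it also holds for any proton area smaller than 16.36~mb. It applies to $\Upsilon$ production as well, because the conditions (\ref{eq:range}) only require the ratio of the quark mass to the open flavor meson mass to be at least $1.2/1.864$.

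ALICE has measured $R_\text{pPb}=0.700\pm0.005\pm0.065$ for inclusive $\Jpsi$ production at $\sqrt{s_{NN}}=8.16$~TeV and $2.03<Y<3.53$~\cite{ALICE:2018}. At 9.62~TeV the same values of $x_2$ are probed for $1.87<Y<3.37$. Neglecting the non-prompt contribution and the change of the rapidity distribution inside this interval, we predict there
\begin{equation}
R_\text{pO}=0.87\pm0.03\,(\text{theory})\pm0.03\,(\text{Pb data})\;.
\end{equation}
In the optical approach we get instead, from $g_2$,
\begin{equation}
R_\text{pO}^\opt=0.897+0.11\,R_\text{pPb}^\opt\pm0.015\;,
\end{equation}
which is $0.97$ for the same lead suppression. More generally, applying Eq.~(\ref{eq:band}) to $0.939\le G_\text{O}^\opt\le1$ shows that $R_\text{pO}^\opt>0.92$ at any energy. The optical approach thus misses most of the effect in oxygen. The reason is that two or three nucleons often overlap at points where their mean number is below one.

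The preliminary ALICE result for oxygen~\cite{Cerri:2026} shows a suppression of about 30\% at low $P_\perp$ which gradually disappears at larger $P_\perp$. It is described by coherent energy loss~\cite{Arleo:2012rs}. Ref.~\cite{Cerri:2026} quotes no integrated value, so we do not claim a quantitative comparison. Once this value is available, the acceptance $2.15<Y<3.65$ should be compared through Eq.~(\ref{eq:OPb}) with the 8.16~TeV lead data at $2.31<Y<3.81$. A significant violation could not be repaired by refitting $S_0$ or the running coupling.

Finally, $g_3$ converts an optical calculation for lead into the result of the exact average with the same dynamics:
\begin{equation}
R_\text{pPb}=1.11\,R_\text{pPb}^\opt-0.14\pm0.05\;.
\label{eq:corr}
\end{equation}
The exact average is lower whenever $R_\text{pPb}^\opt<0.8$. For example, an optical value of 0.65 becomes $0.58\pm0.05$, and reproducing the central value of ALICE requires $R_\text{pPb}^\opt=0.76\pm0.05$. The results of Ref.~\cite{Ducloue:2015proc} were already slightly below the data, so this correction does not improve the agreement for lead. Up to the difference in the choice of $x_{1,2}$, it shows that part of that agreement came from the optical approximation.

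The errors quoted above refer to the framework of Secs.~\ref{sec:formulae} and~\ref{sec:dipole}. They do not include higher orders in $\as$ or $1/\nc$, the variation of $x_{1,2}$ with $P_\perp$ and $M$, correlations between nucleons, other nucleon shapes or nuclear densities, or other hadronization models. We have also not obtained a bound like Eq.~(\ref{eq:quarter}) at fixed $P_\perp$.

\section{Conclusions}
\label{sec:disc}

We have shown that the average over independent nucleon positions in forward $\Jpsi$ production can be performed exactly after the BK evolution, without an optical limit or an edge prescription. The $P_\perp$-integrated nuclear modification factors of all nuclei are then determined by a single measure, whose negative part is at most $1/4$. This fixes $R_\text{pO}$ in terms of $R_\text{pPb}$ to within $0.03$, without using the fitted dipole amplitude. For the same lead suppression, the suppression in oxygen is more than four times larger than in the optical approach. For lead, the exact average lowers the optical prediction by the amount given in Eq.~(\ref{eq:corr}). The remaining difference from the lead data therefore cannot be attributed to the optical approximation.

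\appendix
\section{Bound on the negative part of $W$}

Here we prove Eq.~(\ref{eq:quarter}). We write $X=1+\kappa^2$, $t=\kappa^2/X$, $L=\ln X$ and $c=1-L/\kappa^2$. In the range (\ref{eq:range}) we have $0<c<0.38$.

We first reduce the claim to an inequality without $l$. For any two vectors $\k$ and $\k'$,
\begin{multline}
|u(\k)-u(\k')|^2=\frac{a\,|\k-\k'|^2}{(1+k^2)(1+k'^2)}\\
+(1-a)\Big(\frac1{1+k^2}-\frac1{1+k'^2}\Big)^2 .
\end{multline}
We set $\k'=\k-\l$ and drop the second term. By Jensen's inequality the angular average of $1/(1+k'^2)$ is at least $1/(1+k^2+l^2)\ge1/[(1+k^2)(1+l^2)]$. Hence $h(l)\ge a\,t\,l^2/(1+l^2)$. On the other hand $1-J_0(x)\le\min(x^2/4,1.41)$, so that
\begin{equation}
1-J_0(lr)\le\frac{l^2}{1+l^2}\Big(\frac{r^2}4+1.41\Big)\;.
\end{equation}
It is therefore enough to show that
\begin{equation}
\epsilon\equiv\frac Xa\int_0^\infty\! r\ud r\,\Big(\frac{r^2}4+1.41\Big)\frac{W_-}{\kappa^2}\le\frac14\;.
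\label{eq:eps}
\end{equation}

Let $x=\kappa r$ and $\Lambda_n(x)=n!\,(2/x)^nJ_n(x)$. We expand $1/(1+k^2)=X^{-1}\sum_{j\ge0}t^j(1-k^2/\kappa^2)^j$ and use Sonine's integral~\cite{DLMF} to obtain
\begin{equation}
\int_0^{\kappa^2}\!\!\ud k^2\,\frac{J_0(kr)}{1+k^2}=\sum_{n\ge1}\frac{t^n}{n}\,\Lambda_n(x)\;.
\end{equation}
The $J_1$ integral in Eq.~(\ref{eq:W}) is minus the $r$ derivative of this one, with $\Lambda_n'=-x\Lambda_{n+1}/(2n+2)$. This gives $W=\kappa^2\sum_{n\ge1}B_n\Lambda_n(x)$, where
\begin{align}
B_1&=\Big(\frac2X-a\Big)K_0-\frac{1-a}2\,rK_1\;,\\
B_n&=t^{n-1}\left[\frac{2K_0}{nX}+\frac{a\,rK_1}{n(n-1)}\right]>0\,,\quad n\ge2\,,\\
B_+&\equiv\sum_{n\ge2}B_n=\frac{2(L-t)}{\kappa^2}\,K_0+a\,c\,rK_1\;.
\end{align}

We need the following standard properties of Bessel functions~\cite{DLMF}.
\begin{itemize}
\item The ratio $v=rK_1/K_0$ increases with $r$, and $r<v<r+\frac12$.
\item $\Lambda_1$ decreases from 1 to its first zero $j_1=3.832$, and on this interval $\Lambda_1\le e^{-x^2/8}$ by its product formula. It is negative for $j_1<x<7.01$ and below $0.0645$ for larger $x$.
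\item $\Lambda_2$ is positive for $x<5.13$ and above $-0.059$ everywhere.
\end{itemize}
Moreover $\Lambda_{n+1}(x)=(2n+2)\int_0^1\ud s\,s^{2n+1}\Lambda_n(sx)$ is an average of $\Lambda_n$ over $[0,x]$. The two statements on $\Lambda_2$ thus hold for all $n\ge2$, and $\Lambda_n\ge\Lambda_1$ for $x\le j_1$.

We also define $M_i(R)=\int_R^\infty r\ud r\,(r^2/4+1.41)\,r^iK_i$. In closed form, with the Bessel functions evaluated at $R$,
\begin{align}
M_0&=\tfrac14\big(R^3K_1+2R^2K_2\big)+1.41\,RK_1\;,\\
M_1&=\tfrac14\big(R^4K_2+2R^3K_3\big)+1.41\,R^2K_2\;.
\end{align}

Consider first $x\le j_1$. There $W\ge\kappa^2\Lambda_1(B_1+B_+)$, and
\begin{equation}
\frac{B_1+B_+}{K_0}=2-a-\frac{1-a}2\,v+c\,(av-2)\;.
\end{equation}
The right hand side is linear in $v$ and positive at $v=0$ and at $v=4$, hence in between. For $v\ge4$ the last term is non-negative and the rest increases with $a$, so the sum is at least $(6-v)/4$. Thus $W_-$ vanishes unless $v>6$, that is unless $r>r_*=5.52$, and this requires $\kappa<0.70$. For such $r$ we have $X\Lambda_1\le\exp(\kappa^2-\kappa^2r^2/8)\le1$. Using $1/a\le2$, the contribution of this region to $\epsilon$ is zero for $\kappa\ge0.70$, and otherwise
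\begin{equation}
\epsilon_1\le\tfrac12\big[M_1(r_*)-6M_0(r_*)\big]<0.12\;.
\end{equation}

Consider next $x>j_1$, where $v>3.83/\kappa>2$. From Eq.~(\ref{eq:range}) and $X^2\ge3\kappa$ we get
\begin{multline}
\frac{XB_1}{K_0}=1-\kappa^2-X(1-a)\Big(\frac v2-1\Big)\\
\le1-\kappa^2-0.62\,(1.915-\kappa)<0\;,
\end{multline}
since the last polynomial has no real root. We also have $2/X-a\ge2/X+0.207X-1>0$, and so $-rK_1/4\le B_1<0$. The term $B_1\Lambda_1$ can then be negative only for $x>7.01$, and the terms with $n\ge2$ only for $x>5.13$. Their contribution to $\epsilon$ is
\begin{multline}
\epsilon_2\le0.0323\,X\,M_1\Big(\frac{7.01}\kappa\Big)+0.059\,Xc\,M_1\Big(\frac{5.13}\kappa\Big)\\
+0.236\,\Big(\frac Lt-1\Big)\,M_0\Big(\frac{5.13}\kappa\Big)\;.
\label{eq:eps2}
\end{multline}
Every factor on the right hand side increases with $\kappa$, so two evaluations are sufficient.

At $\kappa=1.19$ we have $X=2.416$, $Xc=0.911$ and $L/t-1=0.505$. With $M_1(5.89)<0.96$, $M_1(4.3)<2.16$ and $M_0(4.3)<0.35$, Eq.~(\ref{eq:eps2}) gives $\epsilon_2<0.24$. This proves Eq.~(\ref{eq:eps}) for $0.70\le\kappa\le1.19$.

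At $\kappa=0.70$ we have $X=1.49$, $Xc=0.278$ and $L/t-1=0.213$. With $M_1(7.3)<0.43$ and $M_0(7.3)<0.05$ we get $\epsilon_2<0.04$. Hence $\epsilon=\epsilon_1+\epsilon_2<0.16$ for $\kappa<0.70$, which completes the proof.

\end{document}
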